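\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{\bf\Large Distances from Functions in Zygmund Spaces\\
to Lipschitz Functions in All Dimensions
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 42B35; Secondary 26A16, 46E35, 46B70, 42C40.\endgraf
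{\it Key words and phrases.} Zygmund space, Lipschitz function, distance, closure, $K$-functional, Carleson condition.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13.8cm}
{\small {\bf Abstract}\quad
Let $\Lambda_1$ be the Zygmund space on $\R^n$. We characterize, for every $n$, the closure of the Lipschitz functions in $\Lambda_1$. Starting from one segment, a recursive procedure of $N$ rounds produces weighted systems of nearly parallel segments. Let $s_N(f)$ be the largest difference between the mean slope of $f$ on such a system and its slope on the initial segment. We prove that $s_N(f)$ is comparable to the $K$-functional between the Lipschitz and the Zygmund seminorms. In particular,
$$\dist(f,W^{1,\infty})_{\Lambda_1}\sim\limsup_{N\to\infty}\frac{s_N(f)}N .$$
For $n=1$, a formula of this kind was recently obtained by Hu and Zhou. For $n\ge2$, we show that the problem cannot be reduced to restrictions to lines or to the partial derivatives. We also show that the Carleson condition is then no longer the only restriction on the sets where Lipschitz maps have large second differences.}
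\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

When a space defined by an oscillation condition contains a smaller space defined by a uniform bound, it is natural to ask how far a given function is from the smaller space. We recall the results on this question that are closest to the present article.

\begin{itemize}
\item Garnett and Jones \cite{gj} proved that the distance in BMO to $L^\infty$ is comparable to the critical constant in the John--Nirenberg inequality.

\item In 1974, Anderson, Clunie and Pommerenke \cite{acp} asked for a description of the closure of $H^\infty$ in the Bloch space. The closures of BMOA and of the Hardy spaces were later described by the size of the set where the hyperbolic derivative is large; see \cite{gz,mn}.

\item Nicolau and Soler i Gibert \cite{ns} computed the distance from a Zygmund function on $\R$ to the functions with derivative in BMO, and asked for the closure of the Lipschitz functions. Saksman and Soler i Gibert \cite{ss} carried the first result to $\R^n$.

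\item Dai, Saksman, Yang, Yuan and Zhang \cite{d1,d2,d3} obtained distance formulas for a large class of subspaces defined by the sizes of wavelet coefficients. Their class contains $W^{1,p}$ for $p\in(1,\infty)$, but not the endpoint $W^{1,\infty}$.

\item Hu and Zhou \cite{hz} recently solved the problem of Anderson, Clunie and Pommerenke, and also that of Nicolau and Soler i Gibert on the real line.
\end{itemize}

To state the last result, we write $\Delta_h^2f(x):=f(x+h)-2f(x)+f(x-h)$ for a continuous $f:\R^n\to\R$, and
$$\|f\|_*:=\sup_{x,\ h\ne0}\frac{|\Delta^2_hf(x)|}{|h|},\qquad
\|f\|_{\Lambda_1}:=\|f\|_\infty+\sup_{x,\ 0<|h|\le1}\frac{|\Delta^2_hf(x)|}{|h|}.$$
The Lipschitz constant of $g$ is denoted by $\Lip(g)$. Given an interval $I\subset\R$, cut it into finitely many subintervals and keep one third of each. Repeat this on all the intervals kept, $N$ times in total. Let $\widetilde s_N(f)$ be the supremum, over all such choices, of the absolute difference between the mean slope of $f$ on the resulting set and its slope on $I$.

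\begin{letterthm}[{\cite[Theorem 1.14]{hz}}]\label{thmA}
If $n=1$ and $\|f\|_*<\infty$, then
$$\inf_{\Lip(g)<\infty}\|f-g\|_*\sim\lim_{N\to\infty}\frac{\widetilde s_N(f)}N.$$
\end{letterthm}

The purpose of this article is to solve the problem on $\R^n$. On the line, one may approximate $f'$ by an arbitrary bounded function and then integrate. For $n\ge2$ the bounded approximant has to be a gradient. This changes the answer: a function can satisfy the criterion of Theorem \ref{thmA} uniformly on all lines, and have its gradient in the BMO closure of $L^\infty$, and still lie at positive distance from $W^{1,\infty}$ (Theorem \ref{lines}).

The Hahn--Banach theorem gives a formal answer, in which $f$ is tested against all signed measures satisfying two dual norm bounds. Our main result, Theorem \ref{main}, shows that it suffices to use positive averages of slopes over nearly parallel segments, generated recursively from a single segment.

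The proof has two stages. The first produces local approximants whose derivatives are bounded from one side in a narrow cone of directions. The second chains these together, always choosing the cone so that the gradient is pushed back towards the origin. Several ingredients have known origins. The averaging of value functions in Lemma \ref{bellman} is taken from \cite{hz}. The gluing by regularized maxima is the device of Richberg \cite{ri} for plurisubharmonic functions. The barrier in Lemma \ref{barrier} is a rising sun version of the width functions of Alberti, Cs\"ornyei and Preiss \cite{alb}. The choice of the cone follows the idea of Blackwell's approachability theorem \cite{bl}.

We finish with notation. We write $a\lesssim b$ if $a\le Cb$, and $a\sim b$ if $a\lesssim b\lesssim a$. A number is \emph{dyadic} if it is an integer power of $2$. Every point of $\R^n$ is within $t/2$ of the grid $\G_t:=(t/n)\mathbb Z^n$. Fix an even function $\phi\ge0$ in $C_c^\infty(B(0,1))$ with integral $1$, and set
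$$u_t:=u*[t^{-n}\phi(\cdot/t)],\qquad \T_{y,t}u(x):=u_t(y)+\nabla u_t(y)\cdot(x-y).$$
We use freely that $|\nabla u_t(x)|\lesssim t^{-1}\osc_{B(x,t)}u$, and that, for $0<t\le r$,
\begin{equation}\label{moll}
\|u-u_t\|_\infty\le t\|u\|_*,\quad \|D^2u_t\|_\infty\lesssim\frac{\|u\|_*}t,\quad
\|\nabla u_t-\nabla u_r\|_\infty\lesssim\|u\|_*\log\frac{2r}t .
\end{equation}
In particular, $|u-\T_{y,t}u|\le C_{(\lambda)}t\|u\|_*$ on $B(y,\lambda t)$.

\section{Main results}

A \emph{segment} $J=[a,b]$ is always oriented and nondegenerate. Its \emph{direction} is $b-a$ and its length is $|J|$. A \emph{system} is a finite formal sum $E=\sum_ic_i[a_i,b_i]$ with all $c_i>0$. We set
$$\partial E:=\sum_ic_i(\delta_{b_i}-\delta_{a_i}),\qquad f[E]:=\sum_ic_i[f(b_i)-f(a_i)],\qquad |E|:=\sum_ic_i|b_i-a_i|.$$
Note that $f[E]$ depends only on the \emph{boundary} $\partial E$. A system is a \emph{$\Gamma$-system} if all its directions belong to the cone $\Gamma$. For a unit vector $e$, let $\Gamma(e,\theta):=\{v:v\cdot e\ge|v|\cos\theta\}$.

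\begin{definition}\label{round}
One \emph{round} in a cone $\Gamma$, applied to a segment $J$, consists of three steps.
\begin{itemize}
\item[(1)] \emph{Branch}: replace $J$ by any $\Gamma$-system with the same boundary.
\item[(2)] \emph{Halve}: replace each term $c[a,b]$ by $2c[a,m]$ or by $2c[m,b]$, where $m:=(a+b)/2$.
\item[(3)] \emph{Reconnect}: replace the result by any $\Gamma$-system with the same boundary.
\end{itemize}
A round is applied to a system by applying a round to each of its segments separately, and multiplying the result by the weight of that segment.

Fix $\theta\in(0,\pi/2)$. For a segment $I$ with direction $|I|e$, let $\mathcal E_N(I)$ be the set of systems obtained from $I$ by $N$ rounds in $\Gamma(e,\theta)$. Define
$$s_N(f):=\sup_I\ \sup_{E\in\mathcal E_N(I)}\frac{|f[E]-f[I]|}{|I|}.$$
\end{definition}

In step (1), one may think of spreading the unit weight of $J$ over finitely many polygonal paths joining its endpoints. All three steps preserve the vector $\sum_ic_i(b_i-a_i)$. Hence every system that occurs satisfies
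\begin{equation}\label{length}
|I|\le|E|\le|I|/\cos\theta ,
\end{equation}
and $f[E]/|I|$ is a mean slope of $f$, up to a factor close to $1$ when $\theta$ is small. A round can leave $J$ unchanged: take two copies of weight $1/2$, halve them in opposite ways, and reconnect. So $s_N(f)$ is nondecreasing in $N$. For $n=1$, steps (1) and (3) only subdivide and regroup intervals, and we obtain a weighted version of the procedure in Theorem \ref{thmA}.

\begin{theorem}\label{main}
Let $n\in\mathbb N$ and $\theta\in(0,\pi/2)$. For every continuous $f:\R^n\to\R$ with $\|f\|_*<\infty$ and every $N\in\mathbb N$,
$$s_N(f)\sim\inf_g\left\{\Lip(g)+N\|f-g\|_*\right\},$$
with constants depending only on $n$ and $\theta$.
\end{theorem}

\begin{corollary}\label{cor}
Under the same assumptions,
$$\inf_{\Lip(g)<\infty}\|f-g\|_*\sim\inf_N\frac{s_N(f)}N\sim\limsup_{N\to\infty}\frac{s_N(f)}N .$$
If $f\in\Lambda_1$, these quantities are also comparable to $\dist(f,W^{1,\infty})_{\Lambda_1}$. Thus $f\in\Lambda_1$ belongs to the closure of $W^{1,\infty}$ if and only if $s_N(f)=o(N)$.
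\end{corollary}

The aperture $\theta$ may be as small as one likes. When $\theta=0$, all systems stay on the line containing $I$. The next result shows that the criterion then fails. It also shows that the theorem of Garnett and Jones does not hold within the class of gradients.

\begin{theorem}\label{lines}
Let $n\ge2$. There is an $f\in\Lambda_1$ with $\dist(f,W^{1,\infty})_{\Lambda_1}>0$ such that, for every $\eps>0$, the following hold with some $K<\infty$.
\begin{itemize}
\item[\rm(i)] $\nabla f=b+\widetilde b$, where $\|b\|_\infty\le K$ and $\|\widetilde b\|_{\rm BMO}\le\eps$.
\item[\rm(ii)] On every line, parametrized by arc length, $f=g+h$ with $\Lip(g)\le K$ and $\|h\|_*\le\eps$.
\end{itemize}
\end{theorem}

Our last result concerns the level sets on which \cite{ns,ss,d1} are based. For a map $g$ from $\R^n$ into a Hilbert space, let
$$S(g,\delta):=\Big\{(x,y)\in\R^n\times(0,1]:\ \sup_{|h|=y}|\Delta_h^2g(x)|>\delta y\Big\}.$$
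Call $\Omega\subset\R^n\times(0,1]$ a \emph{Carleson set} if $\mathbf 1_\Omega\,dx\,dy/y$ is a Carleson measure. By \cite{ss}, a function $f\in\Lambda_1$ is in the closure of $\mathrm J_1(\mathrm{bmo})=(I-\Delta)^{-1/2}\mathrm{bmo}$ exactly when all the sets $S(f,\delta)$ are Carleson sets. In particular, Lipschitz functions satisfy this condition. For $n\ge2$, they satisfy a strictly stronger one.

\begin{theorem}\label{carl}
Let $n\ge2$. There is a Carleson set $\Omega$ with the following property. For every Lipschitz map $g$ from $\R^n$ into a Hilbert space and all $\delta,R\in(0,\infty)$, the set $\Omega$ is not contained in the hyperbolic $R$-neighborhood of $S(g,\delta)$.
\end{theorem}

\begin{remark}
Theorem \ref{carl} says that the quantitative differentiation theorem of Dorronsoro \cite{do} has no converse when $n\ge2$. This contrasts with the qualitative theory, in which every planar null set consists of points of nondifferentiability of some Lipschitz map \cite{alb}.

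We do not treat $W^{k,\infty}\subset\Lambda_k$ for $k\ge2$, because our gluing uses maxima. Nor do we decide whether step (3) can be omitted from Definition \ref{round}.
\end{remark}

Section \ref{s3} contains a gluing lemma, which is used in both stages of the proof. Section \ref{s4} constructs the one-sided approximants. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{s5}, and Theorems \ref{lines} and \ref{carl} in Section \ref{s6}.

\section{A gluing lemma}\label{s3}

In this section we assemble one function from a hierarchy of local ones. A triple $(z,r,p)$ below stands for a ball $B(z,r)$ together with a prescribed mean gradient $p$ on it. Each local function is required to behave well only until one reaches a ball from a stopping family, where a new local function takes over.

\begin{lemma}\label{glue}
There is a constant $A\ge10$, depending only on $n$, with the following property. Let $f$ be continuous, let $\mathcal C\subset\R^n$ be convex, and let $0<\delta\le Z$. Let $\mathcal A$ be a set of triples $(z,r,p)$ with $z,p\in\R^n$ and $r$ dyadic. Assume that, for each $(z,r,p)\in\mathcal A$, there are a continuous $h:\R^n\to\R$ and a set $\mathcal S$ of pairs $(y,t)$ such that the following hold for all $\xi\in\R^n$ with $|\xi|\le A^2\delta$.
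\begin{itemize}
\item[\rm(i)] $\|h\|_\infty\le\delta r$ and $\|h\|_*\le Z$. If $(y,t)\in\mathcal S$, then $t\le r/A$ is dyadic, $y\in\G_t\cap B(z,6r)$, and $|h-\T_{y,t}h|\le\delta t$ on $B(y,6t)$.
\item[\rm(ii)] If $(y,t)\in\mathcal S$, then $(y,t,p+\nabla h_t(y)+\xi)\in\mathcal A$.
\item[\rm(iii)] Let $x\in B(z,5r)$ and let $t\le r$ be dyadic. If no $(y,t')\in\mathcal S$ satisfies both $t'\ge t$ and $|x-y|\le t'$, then $p+\nabla h_t(x)+\xi-\nabla f_t(x)\in\mathcal C$.
\end{itemize}
Then, for each $(z,r,p)\in\mathcal A$, there is a continuous $H:\R^n\to\R$ with
$$\|H\|_\infty\lesssim\delta r,\qquad\|H\|_*\lesssim Z^2/\delta ,$$
such that, on $B(z,5r)$, the function $p\cdot x+H(x)-f(x)$ is a uniform limit of smooth functions with gradients in $\mathcal C$. The implicit constants depend only on $n$.
\end{lemma}

\begin{proof}
\emph{Step 1: a tree of functions.} Fix a smooth $\beta$ with $\mathbf 1_{B(0,2)}\le\beta\le\mathbf 1_{B(0,3)}$. Each node $\nu$ of the tree carries a triple $(z_\nu,r_\nu,p_\nu)\in\mathcal A$, the corresponding $h_\nu$ and $\mathcal S_\nu$, and a number $c_\nu$. The root $o$ carries the given triple and $c_o:=0$. Put $B_\nu:=B(z_\nu,r_\nu)$ and
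$$b_\nu(x):=A\delta r_\nu\Big[2\beta\Big(\frac{x-z_\nu}{r_\nu}\Big)-1\Big],\qquad
u_\nu(x):=c_\nu+p_\nu\cdot(x-z_\nu)+h_\nu(x)+b_\nu(x).$$
For $A$ large, $|\nabla b_\nu|\le CA\delta\le A^2\delta$. Each $(y,t)\in\mathcal S_\nu$ gives a child $\mu$ of $\nu$, with $z_\mu:=y$, $r_\mu:=t$, and
$$c_\mu+p_\mu\cdot(x-y):=\T_{y,t}u_\nu(x).$$
Its triple belongs to $\mathcal A$ by (ii). We have $|D^2b_\nu|\le CA\delta/r_\nu\le C\delta/r_\mu$. Together with (i), this gives
\begin{equation}\label{g1}
|u_\mu-b_\mu-u_\nu|\le C_0\delta r_\mu\quad\text{on }6B_\mu ,
\end{equation}
where $C_0$ does not depend on $A$. Let $C_1$ bound the overlap of the balls $B(y,5t)$, $y\in\G_t$. We now fix $A\ge10(C_0+C_1+1)$. Then $\|u_\nu\|_*\lesssim Z$ for all $\nu$.

\emph{Step 2: gluing at resolution $t$.} Let $\vartheta$ be smooth, even and convex, with $\vartheta(s)=|s|$ for $|s|\ge1$, and set
$$m_d(a,b):=\frac{a+b}2+\frac d2\,\vartheta\Big(\frac{a-b}d\Big).$$
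Then $0\le m_d(a,b)-\max\{a,b\}\le d/2$, with $m_d(a,b)=\max\{a,b\}$ if $|a-b|\ge d$. The two first partial derivatives of $m_d$ are nonnegative and have sum $1$.

Order the children of each node, once and for all, by nondecreasing radius. Fix a dyadic $t\le r_o$ and discard the nodes of radius less than $t$. A finite tree remains. Working upwards from its leaves, we define a function $U_\nu$ for each node. Start with $W:=(u_\nu)_t$. For each child $\mu$ in turn, replace $W$ on $5B_\mu$ by $m_{\delta r_\mu}(W,U_\mu)$, and leave it unchanged elsewhere. The final $W$ is $U_\nu$.

We claim that $W$ remains smooth and that, as long as only children of radius at most $\rho$ have been used,
\begin{equation}\label{g2}
0\le W-(u_\nu)_t\le2A\delta\rho .
\end{equation}
In particular, $0\le U_\nu-(u_\nu)_t\le2\delta r_\nu$. Assume the claim for the children of $\nu$. By \eqref{g1},
\begin{equation}\label{g3}
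-C_0\delta r_\mu\le U_\mu-(u_\nu)_t-(b_\mu)_t\le(C_0+2)\delta r_\mu\quad\text{on }5B_\mu .
\end{equation}
Outside $4B_\mu$ we have $(b_\mu)_t=-A\delta r_\mu$. So $U_\mu\le W-\delta r_\mu$ on $5B_\mu\setminus4B_\mu$, and $W$ is not changed there. This proves smoothness. At most $C_1$ children of each radius act at a given point, and hence $W-(u_\nu)_t\le(A+C_0+2+C_1)\delta\rho$. This proves \eqref{g2}.

\emph{Step 3: the gradient.} Let $x\in5B_o$. By the chain rule, $\nabla U_o(x)$ is a convex combination of the vectors $\nabla(u_\nu)_t(x)$. Only nodes $\nu$ occur for which $x$ lies in $5B_\nu$ and in the corresponding balls of all ancestors of $\nu$.

Suppose that $\nu$ has a child $\mu$ with $r_\mu\ge t$ and $|x-z_\mu|\le r_\mu$. We show that the coefficient of $\nu$ is zero. If it were positive, then each replacement by a child $\mu'$ would raise $W(x)$ by at most $2\delta r_{\mu'}$. Just after $\mu$ is used, we would then have $W(x)-(u_\nu)_t(x)\le4C_1\delta r_\mu$. But $(b_\mu)_t(x)=A\delta r_\mu$, so \eqref{g3} shows that this difference is at least $(A-C_0)\delta r_\mu$, a contradiction.

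Thus (iii), with $\xi=\nabla(b_\nu)_t(x)$, applies to every node with a positive coefficient. By convexity,
\begin{equation}\label{g4}
\nabla(U_o-f_t)\in\mathcal C\quad\text{on }5B_o .
\end{equation}

\emph{Step 4: the Hessian.} If $\mu$ is a child of $\nu$, then \eqref{g1} and \eqref{moll} give
$$|\nabla(u_\mu-u_\nu)_t|\lesssim Z\log(2r_\mu/t)\lesssim Z(r_\mu/t)^{1/4}\quad\text{on }5B_\mu .$$
Radii decrease geometrically along the branches of the tree. Therefore, when $\mu$ is used, both $\nabla W$ and $\nabla U_\mu$ are within $CZ(r_\mu/t)^{1/4}$ of $\nabla(u_\nu)_t$ on $5B_\mu$. The Hessian of $m_{\delta r_\mu}(W,U_\mu)$ is a convex combination of $D^2W$ and $D^2U_\mu$, plus a term of size at most
$$C\,\frac{|\nabla W-\nabla U_\mu|^2}{\delta r_\mu}\lesssim\frac{Z^2}{\delta\sqrt{r_\mu t}} .$$
Note that $U_\mu$ involves only replacements of radius less than $r_\mu$. By induction on the radius, we obtain
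\begin{equation}\label{g5}
\|D^2U_o\|_\infty\lesssim\frac Zt+C_1\sum_{\rho\ge t\ \text{dyadic}}\frac{Z^2}{\delta\sqrt{\rho t}}\lesssim\frac{Z^2}{\delta t}.
\end{equation}

\emph{Step 5: the limit.} Write $U_\nu^t$ to show the dependence on $t$, and let $r_\nu\ge t$. In the construction of $U_\nu^{t/2}$, the function reached after using the children of radius $t/2$ is within $CZt$ of $(u_\nu)_t$, by \eqref{g2} and \eqref{moll}. The remaining replacements are the same as in the construction of $U_\nu^t$, and $m_d$ is $1$-Lipschitz for the maximum norm. By induction, $\|U_\nu^{t/2}-U_\nu^t\|_\infty\le CZt$, with the same $C$ for all nodes.

So $U_o^t$ converges uniformly to some $U$, and $\|U-U_o^t\|_\infty\lesssim Zt$. Put $H(x):=U(x)-p\cdot(x-z)$. By \eqref{g2}, $\|H\|_\infty\lesssim\delta r$, and this bounds the second differences of $H$ with steps longer than $r$. For shorter steps, use \eqref{g5} with $t$ comparable to the length of the step. Hence $\|H\|_*\lesssim Z^2/\delta$. The last assertion follows from \eqref{g4}.
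\end{proof}

\section{One-sided approximation in a cone}\label{s4}

Choosing $E$ to be a doubled half of $I$ shows that $\|f\|_*\le2s_1(f)\le2s_N(f)$. Steps (1) and (3) do not change $f[E]$, and step (2) changes it by at most $\|f\|_*|E|/2$. So, by \eqref{length},
\begin{equation}\label{easy}
2^{-1}\|f\|_*\le s_N(f)\le\frac{N\|f\|_*}{2\cos\theta}.
\end{equation}
The goal of this section is the following result.

\begin{proposition}\label{oneside}
There are constants $\sigma\in(0,1)$ and $C$, depending only on $n$ and $\theta$, with the following property. Let $0<\|f\|_*<\infty$, $K:=s_N(f)$ and $\eps:=K/N$. For every ball $B(z,r)$ and every unit vector $e$, there is a continuous $h$ with $\|h\|_\infty\le C\eps r$ and $\|h\|_*\le C\eps$ such that
$$q(x,t):=\nabla(f-h)_t(x)-\nabla f_r(z)$$
satisfies
\begin{equation}\label{cone}
q(x,t)\cdot e+\sigma|q(x,t)|\le CK\qquad\text{for all }x\in B(z,6r),\ t\in(0,r].
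\end{equation}
\end{proposition}

We first change coordinates. Let $M\ge2$ be a large number, depending only on $n$, to be fixed in Subsection \ref{s43}. Call a vector $v$, or a segment with direction $v$,
$$\text{\emph{wide} if }v\cdot e\ge|v|/M,\qquad\text{\emph{narrow} if }v\cdot e>3|v|/4 .$$
Let $T$ be the linear map that fixes $e$, dilates $e^\perp$, and carries the wide cone onto $\Gamma(e,\theta/2)$. Until the last paragraph of this section, we write $f$ for $f\circ T$. We also multiply $K$ and $\eps=K/N$ by a constant depending only on $n$ and $\theta$, so that $\|f\|_*\le K$ and $s_N|TJ|\le K|J|$ for all $J$. Here $s_N$ refers to the original function. Implicit constants depend only on $n$, and not on $M$, unless we say otherwise.

\subsection{A value function and duality for one round}

Call a round \emph{restricted} if it is applied to a narrow segment, uses wide segments in step (1), and uses narrow segments in step (3).

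\begin{lemma}\label{bellman}
There is a function $V$ on the narrow segments such that
\begin{equation}\label{b1}
f[J]\le V(J)\le f[J]+K|J|
\end{equation}
and, whenever $\sum_ic_iJ_i$ arises from $J$ by one restricted round,
\begin{equation}\label{b2}
\sum_ic_iV(J_i)\le V(J)+\eps|J| .
\end{equation}
\end{lemma}

\begin{proof}
Let $V_k(J)$ be the supremum of $f[E]$ over the systems $E$ obtained from $J$ by $k$ restricted rounds, and let $V_0(J):=f[J]$. For such a system, $TE\in\mathcal E_k(TJ)$, since any two vectors of $\Gamma(e,\theta/2)$ make an angle at most $\theta$. Hence $f[J]\le V_k(J)\le f[J]+K|J|$ for $k\le N$. Later rounds act on the segments separately, so $\sum_ic_iV_k(J_i)\le V_{k+1}(J)$. The average $V:=N^{-1}\sum_{k=0}^{N-1}V_k$ therefore satisfies \eqref{b1}, and
$$\sum_ic_iV(J_i)\le V(J)+N^{-1}[V_N(J)-V_0(J)]\le V(J)+\eps|J|.\qedhere$$
\end{proof}

We need one elementary fact about a bounded function on a segment.
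\begin{equation}\label{chord}
\text{If its second differences are at most $\eta$, then it is within $\eta$ of its chord.}
\end{equation}
Indeed, let $d$ be the function minus its chord. Reflecting the nearer endpoint in $x$ gives $2|d(x)|\le\sup|d|+\eta$.

\begin{lemma}\label{dual}
Let $v$ be a narrow unit vector, $R>8$ and $J:=[-Rv,Rv]$. There are measurable, locally bounded functions $F$ and $G$ on $B(0,R/8)$, with $0\le G\le2R\eps$, such that
\begin{align}
F(y)-F(x)&\ge V([x,y])&&\text{if $[x,y]$ is narrow},\label{d1}\\
\Big|F(x)+F(y)-2F\Big(\frac{x+y}2\Big)\Big|&\le G(y)-G(x)&&\text{if $[x,y]$ is wide},\label{d2}
\end{align}
and $F(v)-F(0)\le V(J)/|J|+(4R+1)\eps$.
\end{lemma}

\begin{proof}
Write $J=[a,b]$, and let $D$ be the convex hull of $B(0,R/8)\cup\{a,b\}$. For each interior point $x$ of $D$, both $x-a$ and $b-x$ are wide. Regard the values of $F$ and $G$ on $D$ as unknowns, normalized by $F(a)=G(a)=0$. Impose \eqref{d1} and \eqref{d2} on $D$, together with
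\begin{equation}\label{d3}
F(b)-F(a)+G(b)-G(a)\le V(J)+\eps|J| .
\end{equation}

Suppose that some finite subsystem has no solution. For a segment $S=[x,y]$, write $\Delta_S:=\delta_x+\delta_y-2\delta_{(x+y)/2}$. By the Farkas lemma, there are a narrow system $\sum_ic_iJ_i$, a wide system $\sum_jd_jS_j$ (either may be empty), signs $\pm$ and a number $\tau\ge0$ such that
$$\sum_jd_j\,\partial S_j=\tau\,\partial J,\qquad
\sum_ic_i\,\partial J_i=\tau\,\partial J+\sum_j\pm d_j\Delta_{S_j},\qquad
\sum_ic_iV(J_i)>\tau[V(J)+\eps|J|].$$
If $\tau=0$, pairing the two identities with $x\cdot e$ shows that both systems are empty, which is impossible. So we may take $\tau=1$. Halving a term $d_jS_j$ changes the boundary by $\pm d_j\Delta_{S_j}$, and either sign can be chosen. Hence $\sum_ic_iJ_i$ arises from $J$ by a restricted round. This contradicts \eqref{b2}.

Next we show that each unknown is bounded by finitely many of the inequalities. Those already listed give $0\le G(x)\le G(b)\le\eps|J|$. They also give
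$$V([a,x])\le F(x)\le V(J)+\eps|J|-V([x,b])$$
whenever $x-a$ and $b-x$ are narrow. By \eqref{b1}, this is a uniform bound on $J$ and on a nonempty open set. By \eqref{d2}, bounds at two consecutive terms of an arithmetic progression with wide step give bounds at its other terms in $D$. Every interior point of $D$ can be reached from that open set by a polygonal path whose sides are parallel to wide vectors. So $F(x)$ is bounded by finitely many inequalities, locally uniformly in the interior of $D$.

By compactness in the product topology, the whole system has a solution. The functions $F-f$ and $G$ are nondecreasing in all narrow directions, and hence measurable. Finally, by \eqref{d3}, the chord of $F$ on $J$ has slope at most $V(J)/|J|+\eps$. By \eqref{chord}, $F$ is within $2R\eps$ of this chord. This gives the last assertion.
\end{proof}

\begin{lemma}\label{whitney}
There is a constant $C_2\ge1$ such that, if $F$ is locally bounded and \eqref{d2} holds on $B(x,C_2t)$, then $F$ is within $C\osc_{B(x,C_2t)}G$ of an affine function on $B(x,t)$.
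\end{lemma}

\begin{proof}
Let $\eta$ denote this oscillation. Fix a basis of narrow vectors, and a closed parallelepiped $P$ with edges parallel to them such that $B(x,t)\subset P\subset B(x,C_2t)$. Let $\Pi F$ be the polynomial that is affine in each of the corresponding coordinates and agrees with $F$ at the vertices of $P$. Applying \eqref{chord} in each coordinate gives $|F-\Pi F|\le n\eta$ on $P$. So the second differences of $\Pi F$ in $P$ with narrow steps are at most $(4n+1)\eta$. On our finite-dimensional space of polynomials, the supremum of these differences is a seminorm. It vanishes only on affine functions, because the narrow cone is open. The lemma follows by equivalence of norms and scaling.
\end{proof}

\subsection{A barrier}

\begin{lemma}\label{barrier}
Let $\lambda\ge1$ and $m>0$, and let $G:\R^n\to[0,\eta]$ be nondecreasing in all wide directions. There is a function $\Phi$, also nondecreasing in all wide directions, such that $\Lip(\Phi)\le2$, $0\le\Phi\le C_{(\lambda)}\eta/m$, and
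$$|\nabla\Phi-e|\le2/M\ \text{ a.e.\ on }B(x,7t)\qquad\text{whenever }\osc_{B(x,\lambda t)}G>mt .$$
\end{lemma}

\begin{proof}
Let $L:=3(\lambda+7)$, $g:=9LG/m$, and
$$\Phi_1(x):=\sup_{s\ge0}\{g(x+se)-2s\},\qquad\Phi(x):=\inf_{s\ge0}\{\Phi_1(x-se)+s\}.$$
Both functions take values in $[0,9L\eta/m]$ and are nondecreasing in wide directions. Moreover, $\Phi(x+se)\le\Phi(x)+s$ for $s\ge0$. If $u\perp e$, then $2|u|e/M\pm u$ is wide, so $|\Phi(x+u)-\Phi(x)|\le2|u|/M$. It remains to show that $\partial_e\Phi(y)=1$ for $y\in B(x,7t)$.

For $w\in B(x,\lambda t)$, both $y+Lte-w$ and $w-(y-Lte)$ are wide. Restrict all functions to the line $s\mapsto y+se$. Then $g(Lt)-g(-Lt)>9Lt$. We have
$$\Phi_1(s)=2s+\sup_{s'\ge s}[g(s')-2s'],\qquad\Phi(s)=s+\inf_{s'\le s}[\Phi_1(s')-s'].$$
For $s'\in[-3Lt,-Lt]$, we have $g(s')-2s'<g(Lt)-2Lt$. So the supremum is constant for $s$ in that interval, and $\Phi_1$ has slope $2$ there. It follows that, for $s'\in[-Lt,t]$,
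$$\Phi_1(s')-s'\ge\Phi_1(-3Lt)+4Lt-t\ge\Phi_1(-3Lt)+3Lt .$$
So the infimum is constant for $s\in[-Lt,t]$, and $\Phi$ has slope $1$ there.
\end{proof}

\subsection{Proof of Proposition \ref{oneside}}\label{s43}

Fix a Daubechies wavelet system of class $C^2$; see \cite{me}. Write $\psi_\omega$ for the $L^2$-normalized wavelets and $t_\omega$ for the edge length of the associated cube. Write $P_t$ for the projection onto the span of the scaling functions of size $t$. The wavelets annihilate affine functions, and $P_t$ reproduces them. Let $d\ge1$ exceed the diameters of the supports at size $1$. We use the standard estimate
\begin{equation}\label{wav}
u=\sum_{t_\omega\le t}a_\omega t_\omega^{1+n/2}\psi_\omega\quad\Longrightarrow\quad t^{-1}\|u\|_\infty+\|u\|_*\lesssim\sup_\omega|a_\omega| .
\end{equation}
Put
$$R_0:=7+d,\qquad R:=8C_2R_0,\qquad\lambda:=R+7+C_2d .$$
Let $\mathcal A$ be the set of triples $(z,r,p)$, with $r$ dyadic, such that
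\begin{equation}\label{adm}
p\cdot v\ge\frac{V([z-Rrv,z+Rrv])}{2Rr}+M\eps\qquad\text{for every narrow unit vector }v .
\end{equation}
We verify the hypotheses of Lemma \ref{glue} with $\delta\sim M\eps$ and $Z\sim M^2\eps$. Fix a triple in $\mathcal A$. After a translation and a dilation we may assume that $z=0$ and $r=1$. This moves the grids, but their position plays no role below.

\emph{Step 1: a solution with mean gradient $p$.} For each narrow unit vector $v$, let $F_v$ and $G_v$ be given by Lemma \ref{dual}. By Lemma \ref{whitney}, after adding a constant to $F_v$, we have $|F_v(x)-p_v\cdot x|\lesssim\eps$ on $B(0,R_0)$ for some vector $p_v$. If $M$ is large, the last assertion of Lemma \ref{dual} and \eqref{adm} give
\begin{equation}\label{sep}
(p-p_v)\cdot v\ge\eps .
\end{equation}
By \eqref{d1} and \eqref{b1}, $p_v\cdot e\ge f(e)-f(0)-C\eps$. So $(p-p_v)\cdot e$ is bounded above, uniformly in $v$.

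We claim that some finite convex combination $\bar p=\sum_i\alpha_ip_{v_i}$ satisfies $(p-\bar p)\cdot v\ge0$ for all narrow $v$. Otherwise the separation theorem gives a unit vector $v_0$, in the closure of the narrow cone, with $(p-p_v)\cdot v_0\le0$ for all $v$. Taking $v:=(v_0+se)/|v_0+se|$ and letting $s\to0^+$ then contradicts \eqref{sep}.

Set $F(x):=\sum_i\alpha_iF_{v_i}(x)+(p-\bar p)\cdot x$ and $G:=\sum_i\alpha_iG_{v_i}$. These functions satisfy \eqref{d1} and \eqref{d2} on $B(0,R/8)$, and
\begin{equation}\label{top}
0\le G\le2R\eps,\qquad|F(x)-p\cdot x|\lesssim\eps\ \text{ on }B(0,R_0).
\end{equation}
Extend $G$ to $\R^n$ by letting $G(x)$ be the supremum of $G(y)$ over all $y\in B(0,R/8)$ with $x-y$ wide, and $0$ if there is no such $y$. The extension is nondecreasing in wide directions and has the same bounds.

\emph{Step 2: stopping and truncation.} For $x\in B(0,5)$, let $t(x)$ be the largest dyadic $t\le1$ such that $\osc_{B(x,\lambda t)}G>M\eps t$. Put $t(x):=0$ if there is none. By \eqref{top}, $t(x)\le2R/M$. We take $M$ so large that this is at most $\min\{1/A,1/(R+7)\}$. Whenever $t(x)>0$, choose $y\in\G_{t(x)}$ with $|x-y|\le t(x)/2$, and put $(y,t(x))$ into $\mathcal S$.

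Let $t\in[t(x),1]$ be dyadic, and set $B_{x,t}:=B(x,(R+7)t)\cap B(0,7)$. By maximality, $\osc_{B(x,\lambda t)}G\le2M\eps t$. For $w\in B_{x,t}$, the ball $B(w,C_2dt)$ lies in $B(x,\lambda t)\cap B(0,R/8)$. By Lemma \ref{whitney}, $F$ is within $CM\eps t$ of an affine function on $B(w,dt)$. Consequently,
\begin{equation}\label{coef}
|F-P_tF|\lesssim M\eps t\ \text{ on }B_{x,t},\qquad|\langle F,\psi_\omega\rangle|\le C_3M\eps\,t_\omega^{1+n/2},
\end{equation}
where the second bound holds for all $\psi_\omega$ of size $t$ whose support meets $B_{x,t}$.

Let $h^0$ be the sum of those terms $\langle F,\psi_\omega\rangle\psi_\omega$ for which $t_\omega\le1$, the support of $\psi_\omega$ meets $B(0,7)$, and the second inequality in \eqref{coef} holds. By \eqref{wav},
$$\|h^0\|_\infty+\|h^0\|_*\lesssim M\eps .$$
For $x$ and $t$ as above, no term of size greater than $t$ whose support meets $B_{x,t}$ has been discarded. So, on $B_{x,t}$, the function $F-h^0-P_1F$ equals $F-P_tF$ minus the terms of $h^0$ of size at most $t$. Also, $|\nabla P_1F-p|\lesssim\eps$ on $B(0,7)$ by \eqref{top}. Therefore,
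\begin{equation}\label{trunc}
\osc_{w\in B_{x,t}}\big[F(w)-p\cdot w-h^0(w)\big]\lesssim M\eps t .
\end{equation}

\emph{Step 3: the hypotheses of Lemma \ref{glue}.} Let $\Phi$ be given by Lemma \ref{barrier} with $m:=M\eps$, so that $0\le\Phi\lesssim1/M$. Define
$$h:=h^0+M^2\eps\,\Phi .$$
Then $\|h\|_\infty\lesssim M\eps$ and $\|h\|_*\lesssim M^2\eps$. Let $(y,t)\in\mathcal S$ come from the point $x$. On $B(y,6t)\subset B(x,7t)$ we have $|\nabla\Phi-e|\le2/M$, and hence $|h-\T_{y,t}h|\lesssim M\eps t$ there. So (i) holds with $\delta=CM\eps$ and $Z=CM^2\eps$.

To check (ii), let $v$ be a narrow unit vector and $J:=[y-Rtv,y+Rtv]\subset B_{x,t}$. By \eqref{d1}, \eqref{trunc} and \eqref{moll},
$$\frac{V(J)}{|J|}\le\frac{F[J]}{|J|}\le[p+\nabla h^0_t(y)]\cdot v+CM\eps .$$
On the other hand, $\nabla\Phi_t(y)\cdot v\ge3/4-2/M\ge1/2$ for $M\ge8$. Hence, for $|\xi|\le A^2\delta$,
$$[p+\nabla h_t(y)+\xi]\cdot v\ge\frac{V(J)}{|J|}+\frac{M^2\eps}2-CM\eps\ge\frac{V(J)}{|J|}+M\eps ,$$
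provided that $M$ is large. This is (ii). We now fix $M$, and allow constants to depend on it.

If $x$ and $t$ are as in (iii), then $t>t(x)$. So \eqref{trunc} gives $|p+\nabla h^0_t(x)-\nabla F_t(x)|\lesssim\eps$. Both $F-f$ and $\Phi$ are nondecreasing in narrow directions. Since $\eps\le K$, condition (iii) holds with
$$\mathcal C:=\{w:\ w\cdot v\ge-C_4K\ \text{for every narrow unit vector }v\}$$
and a suitable constant $C_4$.

\emph{Step 4: conclusion.} Let $z$ be arbitrary and let $r$ be dyadic. By \eqref{b1} and \eqref{moll}, the triple $(z,r,\nabla f_r(z)+CKe)$ belongs to $\mathcal A$ if $C$ is large. Lemma \ref{glue} gives a function $H$ with $\|H\|_\infty\lesssim\eps r$ and $\|H\|_*\lesssim\eps$ such that, for all narrow $v$,
$$\partial_v(f-H)\le v\cdot\nabla f_r(z)+CK|v|\quad\text{on }B(z,5r)$$
in the sense of distributions.

We return to the original coordinates, and to the ball $B(z,r)$ of the proposition. Apply the above to a ball of dyadic radius comparable to $r$ whose image under $T$ contains $B(z,7r)$, and put $h:=H\circ T^{-1}$. The mean gradient above becomes the gradient of an affine function that is within $CKr$ of $f$ on $B(z,7r)$. It therefore differs from $\nabla f_r(z)$ by at most $CK$. Choose $\sigma$ so that the image of the narrow cone contains the closed ball with center $e$ and radius $\sigma$. After mollifying, we obtain $q(x,t)\cdot v\le CK$ for all $v$ in that ball. This is \eqref{cone}.\qed

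\section{Proof of Theorem \ref{main}}\label{s5}

In this section, constants depend only on $n$ and $\theta$.

\begin{proof}[Proof of Theorem \ref{main}]
If $g$ is Lipschitz, then $s_N(g)\lesssim\Lip(g)$ by \eqref{length}. Together with \eqref{easy}, this gives $s_N(f)\lesssim\Lip(g)+N\|f-g\|_*$.

For the converse, we may assume that $\|f\|_*>0$, since otherwise $f$ is affine. Let $K:=s_N(f)$ and $\eps:=K/N$. Let $M$ be a new large constant, put $M':=(9/\sigma+3)M$, and define
$$\mathcal A:=\{(z,r,p):\ r\text{ is dyadic},\ |\nabla f_r(z)-p|\le M'K\},\qquad\mathcal C:=\{w:|w|\le(M'+2M)K\}.$$
We verify the hypotheses of Lemma \ref{glue} with $\delta=Z=C\eps$.

Given $(z,r,p)\in\mathcal A$, put $P:=\nabla f_r(z)-p$ and choose a unit vector $e$ with $P=|P|e$. Let $h$ and $q$ be given by Proposition \ref{oneside} for this direction. Then
\begin{equation}\label{state}
\nabla f_t(x)-[p+\nabla h_t(x)+\xi]=P+q(x,t)-\xi .
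\end{equation}
By \eqref{moll}, $|q(x,t)|\lesssim K\log(2r/t)$ on $B(z,6r)$. Moreover, $q$ changes by at most $CK$ when $t$ is doubled or $x$ is moved by at most $t$. Let $\mathcal S$ consist of all $(y,t)$ such that $t\le r$ is dyadic, $y\in\G_t\cap B(z,6r)$, and
$$MK\le|q(y,t)|\le2MK .$$
For $M$ large, these pairs satisfy $t\le r/A$. So (i) follows from \eqref{moll}.

Let $(y,t)\in\mathcal S$ and $q':=q(y,t)-\xi$, where $|\xi|\le A^2\delta\lesssim K$. For $M$ large, \eqref{cone} gives $q'\cdot e\le-\sigma MK/2$ and $|q'|\le3MK$. Thus
$$|P+q'|^2\le|P|^2-\sigma MK|P|+9M^2K^2 .$$
If $|P|\ge9MK/\sigma$, it follows that $|P+q'|\le|P|\le M'K$. Otherwise, $|P+q'|\le M'K$ by the triangle inequality. In view of \eqref{state}, this proves (ii).

Finally, let $x\in B(z,5r)$ and let $t\le r$ be dyadic. Suppose that $|q(x,t)|>3MK/2$, and let $t'\in[t,r]$ be the largest dyadic number with this property. For $M$ large, we have $t'<r$ and $|q(x,t')|\le3MK/2+CK$. A point $y\in\G_{t'}$ with $|x-y|\le t'/2$ then satisfies $(y,t')\in\mathcal S$. Hence $|q(x,t)|\le3MK/2$ in the situation of (iii), and (iii) follows from \eqref{state}.

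Apply Lemma \ref{glue} to the triples $(0,2^j,\nabla f_{2^j}(0))$, $j\in\mathbb N$. We obtain functions $g_j$ that are $CK$-Lipschitz on $B(0,2^j)$ and satisfy $\|f-g_j\|_*\lesssim\eps$. A subsequence of $g_j-g_j(0)$ converges locally uniformly. Its limit $g$ satisfies $\Lip(g)+N\|f-g\|_*\lesssim K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The infimum in Theorem \ref{main}, divided by $N$, decreases to $\inf_{\Lip(g)<\infty}\|f-g\|_*$. This gives the first assertion. For the second, note that $\|h\|_*\le4\|h\|_{\Lambda_1}$. Conversely, let $f=g+h\in\Lambda_1$ with $g$ Lipschitz, and mollify at scale $1$. Then $g+h_1=(g-g_1)+f_1$ belongs to $W^{1,\infty}$, and $\|h-h_1\|_{\Lambda_1}\le3\|h\|_*$.
\end{proof}

\section{Phenomena specific to higher dimensions}\label{s6}

\subsection{Lines and gradients}

The idea is to place a very lacunary series along a parabola. Such a series is a one-dimensional obstruction that grows arbitrarily slowly across scales; compare the example of Limani and Nicolau \cite{ln}.

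\begin{proof}[Proof of Theorem \ref{lines}]
It suffices to treat $n=2$, since we may then let $f$ be independent of the other variables. Let $P(x):=x_2-x_1^2$. Fix $\eta\in C_c^\infty(-1,1)$ with $\eta(0)=1$. For numbers $r_1:=1/4$ and $0<r_{k+1}\le r_k^2$ to be chosen, put
$$f^k(x):=r_k\sin(x_1/r_k)\,\eta(x_1)\,\eta(P(x)/r_k),\qquad f:=\sum_kf^k .$$
We have $|D^jf^k|\lesssim r_k^{1-j}$ for $j\le2$, and hence $f\in\Lambda_1$.

On any line, $P$ is a nonzero polynomial of degree at most $2$. So $\log|P|$ has uniformly bounded BMO norm on all lines; see \cite{st}. The part of any line on which $|x_1|\le1$ and $|P|\le s$ has length at most $C\sqrt s$ for $s\le1$. In particular, $\sum_k\nabla f^k$ converges in $L^1$ of every line, and of the plane. Define
$$\zeta_k:=\min\Big\{1,\max\Big\{0,\frac{2\log|P|}{\log r_{k+1}}-1\Big\}\Big\}.$$
This function equals $1$ where $|P|\le r_{k+1}$, and vanishes where $|P|\ge\sqrt{r_{k+1}}$. The fields $(1-\zeta_k)\nabla f^k$ are uniformly bounded and live on the disjoint sets $\{r_{k+1}<|P|<r_k\}$.

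Consider the mean oscillation of $\zeta_k\nabla f^k$ on a segment. If the length of the segment is at most $r_{k+1}^{1/8}$, it is bounded by $C/|\log r_{k+1}|+Cr_{k+1}^{1/8}/r_k$. Otherwise, it is bounded by $Cr_{k+1}^{1/8}$. We choose $r_{k+1}$ so small that both bounds are at most $2^{-k}$. Then $\widetilde b:=\sum_{k>m}\zeta_k\nabla f^k$ has BMO norm at most $2^{-m}$ on every line, and hence at most $C2^{-m}$ in the plane. Moreover, $|\nabla f-\widetilde b|\le C(m+1)$. This proves (i). Integrating along a line gives (ii), because $\|h\|_*\lesssim\|h'\|_{\rm BMO}$.

It remains to bound the distance from below. Put
$$\Psi_k(u):=\frac1{r_k}\int u(s,s^2)\,\eta(s)\sin(s/r_k)\,ds .$$
If $g$ is Lipschitz, then $\Psi_k(g)\to0$, by an integration by parts and the Riemann--Lebesgue lemma. The terms $f^j$ with $j>k$ contribute $O(r_{k+1}/r_k)$ to $\Psi_k(f)$. After two integrations by parts, those with $j<k$ contribute $O(r_k/r_{k-1})$. Therefore $\Psi_k(f)\to\frac12\int\eta^2>0$.

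Any $h\in\Lambda_1$ is H\"older continuous of order $1/2$. It follows that $\widetilde h(s):=h(s,s^2)\eta(s)$ satisfies $|\Delta_y^2\widetilde h|\lesssim|y|\,\|h\|_{\Lambda_1}$. Since
$$\Psi_k(h)=-\frac1{4r_k}\int\Delta^2_{\pi r_k}\widetilde h(s)\sin(s/r_k)\,ds ,$$
we get $|\Psi_k(h)|\lesssim\|h\|_{\Lambda_1}$. Taking $h=f-g$ shows that $\|f-g\|_{\Lambda_1}\gtrsim1$ for every $g\in W^{1,\infty}$.
\end{proof}

\subsection{Level sets of Lipschitz maps}

Fix $\lambda\ge1$. For a map $g$ into a Hilbert space, define
$$\beta_g(x,r):=\frac1r\inf_{L\ \text{affine}}\left[\frac1{|B(x,2\lambda r)|}\int_{B(x,2\lambda r)}|g-L|^2\right]^{1/2}.$$
Dorronsoro's theorem \cite{do} states that $\int_{\R^n}\int_0^\infty\beta_u(x,r)^2\,\frac{dr}r\,dx\lesssim\|\nabla u\|_{L^2}^2$ for scalar $u\in W^{1,2}$. Apply it to the coordinates of $g$, after subtracting a constant and cutting off. If $\Lip(g)\le1$, we obtain, for every dyadic cube $Q$ with edge length $\ell(Q)$,
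\begin{equation}\label{dor}
\sum_{r\le\ell(Q)\ \text{dyadic}}\ \int_Q\beta_g(x,r)^2\,dx\le C_{(n,\lambda)}|Q| .
\end{equation}

\begin{lemma}\label{family}
Let $n\ge2$ and let $D\ge2$ be dyadic. There is a finite family $\mathcal F$ of dyadic subcubes of $[0,1)^n$ with the following two properties.
\begin{itemize}
\item[\rm(i)] $\sum_{Q\in\mathcal F,\,Q\subset Q_0}|Q|\le2|Q_0|$ for every dyadic cube $Q_0\subset[0,1)^n$.
\item[\rm(ii)] If $\Lip(g)\le1$, then $\beta_g(x,\ell(Q))^2\le C_{(n,\lambda)}/D$ for some $Q\in\mathcal F$ and some $x\in Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $m:=D^3$, and let $\tau\le1/D$ be a small dyadic number. Below, $o(1)$ denotes a quantity that tends to $0$ with $\tau$, uniformly in $g$. Put $r_j:=\tau^{2j}$ and $\rho_j:=\tau^{2j-1}$. Let $X_j$ be the set of $x\in[0,1)^n$ for which the fractional part of $x_2/\rho_i$ is at least $1/D$ for all $1\le i\le j$. Then $|X_j|=(1-1/D)^j$. For $j\ge1$, the set $X_j$ is a union of dyadic cubes of edge length $\rho_j/D$. Write $\E_j$ for the average over $X_j$.

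Let $\mathcal F_j$ consist of the dyadic cubes of edge length $r_j$ in $X_j$ whose smallest first coordinate is a multiple of $Dr_j$. Let $\mathcal F:=\bigcup_{j=1}^m\mathcal F_j$. Given $Q_0$, let $i\ge1$ be the least index with $r_i\le\ell(Q_0)$. The family $\mathcal F_i$ contributes at most $|Q_0|$ to the sum in (i). Each $\mathcal F_j$ with $j>i$ contributes at most $D^{-1}(1-1/D)^{j-i}|Q_0|$. This proves (i).

Write $\beta_j:=\beta_g(\cdot,r_j)$. For $i<j\le i+D$, we have $X_j\subset X_i$ and $|X_j|\ge|X_i|/4$. Applying \eqref{dor} to the cubes of edge length $r_i$ in $X_i$, for each of the $D^2$ blocks of $D$ indices, gives
\begin{equation}\label{e1}
\sum_{j=1}^m\E_j\beta_j^2\lesssim D^2 .
\end{equation}

Next we show that $\beta_j$ varies little in the direction $e_1$. Let $d_j(x):=[g(x+r_je_1)-g(x)]/r_j$. Let $Y_j(x)$ be the value of $d_j$ at the point obtained from $x$ by rounding $x_1$ down to a multiple of $r_j$. For fixed $x_2,\dots,x_n$, the sequence $(Y_j)$ is a martingale in $x_1\in[0,1)$, bounded by $1$. Since $X_m$ imposes no condition on $x_1$,
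$$\sum_{j=1}^m\E_m|Y_{j+1}-Y_{j-1}|^2\le2 .$$
Because $\beta_g(x,r)$ is a seminorm in $g$, the square $|\beta_j(x+r_je_1)-\beta_j(x)|^2$ is at most the mean of $|d_j-Y_{j-1}(x)|^2$ over $B(x,2\lambda r_j)$. We now use three observations.
\begin{itemize}
\item A translation of size $O(r_j)$ changes $X_j$ by a set of relative measure $o(1)$. It changes $Y_{j-1}$ by $o(1)$ outside a set of relative measure $o(1)$.
\item The function $|d_j-Y_{j-1}|^2$ is $C/r_j$-Lipschitz in $x_2$. The averages $\E_j$ and $\E_m$ give the same mass to each slab $\{k\rho_{j+1}\le x_2<(k+1)\rho_{j+1}\}$.
\item Up to $o(1)$, $d_j(x)$ is the mean of $Y_{j+1}$ over $[x,x+r_je_1]$.
\end{itemize}
Applying these in turn, the last one together with Jensen's inequality, we get
\begin{align*}
\E_j|\beta_j(\cdot+r_je_1)-\beta_j|^2&\le\E_j|d_j-Y_{j-1}|^2+o(1)\\
&\le\E_m|d_j-Y_{j-1}|^2+o(1)\le\E_m|Y_{j+1}-Y_{j-1}|^2+o(1).
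\end{align*}
So we can fix $\tau$, independently of $g$, such that
\begin{equation}\label{e2}
\sum_{j=1}^m\E_j|\beta_j(\cdot+r_je_1)-\beta_j|^2\le3 .
\end{equation}

Let $\alpha$ be the infimum of $\beta_g(x,\ell(Q))^2$ over all $Q\in\mathcal F$ and $x\in Q$. For $x\in Q\in\mathcal F_j$, the numbers $a_k:=\beta_j(x+kr_je_1)$ satisfy
$$\alpha\le a_0^2\le\frac2D\sum_{k=0}^{D-1}a_k^2+2D\sum_{k=0}^{D-1}|a_{k+1}-a_k|^2 .$$
Integrate this over $\bigcup\mathcal F_j$. The translates of that set by $kr_je_1$, $0\le k<D$, tile $X_j$. Hence
$$\frac\alpha D\le\frac2D\,\E_j\beta_j^2+2D\,\E_j|\beta_j(\cdot+r_je_1)-\beta_j|^2 .$$
Summing over $j$ and using \eqref{e1} and \eqref{e2}, we find that $\alpha D^2\lesssim D$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{carl}]
For each $\lambda\in\mathbb N$ and each dyadic $D\ge2$, take the family from Lemma \ref{family}, and translate these families into distinct dyadic unit cubes. Let $\Omega$ be the union of the boxes $Q\times(\ell(Q)/2,\ell(Q)]$ over all their cubes. By Lemma \ref{family}(i), $\Omega$ is a Carleson set.

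Let $g$, $\delta$ and $R$ be given. We may assume that $\Lip(g)\le1$. Choose $\lambda$ so that every point $(x',y)$ within hyperbolic distance $R$ of a point $(x,r)$ satisfies $|x'-x|+y<\lambda r$ and $y\ge r/\lambda$. By Lemma \ref{family}(ii), there are points $(x,r)\in\Omega$ at which $\beta_g(x,r)$ is arbitrarily small.

At such a point, let $L$ be the best affine approximation on $B(x,2\lambda r)$. The map $g-L$ has Lipschitz constant at most $C_{(n,\lambda)}$. Hence
$$\sup_{B(x,\lambda r)}|g-L|\le C_{(n,\lambda)}\,\beta_g(x,r)^{2/(n+2)}\,r .$$
We can therefore make this supremum smaller than $\delta r/(4\lambda)$. Then no point within hyperbolic distance $R$ of $(x,r)$ belongs to $S(g,\delta)$.
\end{proof}

\end{document}
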